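\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thrm}{Theorem}
\newtheorem*{thrm*}{Theorem}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thrm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\AI}{\mathbb{AI}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\O}{\mathcal{O}}

\begin{document}
\title{Sharp Edge Asymptotics for Repulsive Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider log-gases on $\R$ with quadratic repulsion and an additional analytic pair interaction. For sufficiently convex external fields, Kriecherbauer and Venker proved convergence to the Airy kernel and the Tracy-Widom law, with rate $N^{-1/3+\ve}$ for negative-definite interactions. We obtain the optimal rate $N^{-2/3}$, together with the correction term, whenever the energy has a unique, regular and non-degenerate minimizer. No convexity, definiteness or symmetry of the field is needed, and the support may be disconnected. For connected support non-degeneracy is also necessary: without it the largest particle has fluctuations of size $N^{-1/p}$ with limit density proportional to $\exp(-cy^{2p})$. This happens for uniformly convex fields, and we find the best constant in the convexity condition. Finally, we determine the upper tail of the largest particle from moderate to superlarge deviations, which settles a conjecture of Kriecherbauer and Venker.
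\end{abstract}

\maketitle

\section{Introduction and Main Results}
Log-gases with additional smooth interactions go back to \cite{BPS}, where their global behavior was determined. For pair interactions and sufficiently convex external fields, G\"otze and Venker \cite{GV} found the sine kernel in the bulk, and Kriecherbauer and Venker \cite{KV} found the Airy kernel at the edge. Here we determine the true rate in the edge limit, the condition under which this limit holds, and the exact upper tail of the largest particle.

Throughout, $Q,h:\R\to\R$ are real analytic, $h$ is even and bounded, and $Q(x)/\log|x|\to\infty$ as $|x|\to\infty$. We study the probability density
\begin{align}\label{PN}
P_N(x):=\frac1{Z_N}\prod_{i<j}|x_i-x_j|^2\exp\Big\{-N\sum_{j}Q(x_j)-\sum_{i<j}h(x_i-x_j)\Big\}
\end{align}
on $\R^N$. Let $\rho_N^k$ be the density of $(x_1,\dots,x_k)$ and $x_{\max}$ the largest particle. We write
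\[
K_\Ai(t,t'):=\int_0^\infty\Ai(t+u)\Ai(t'+u)\,du,\qquad \AI_k(t):=\det[K_\Ai(t_i,t_j)]_{i,j\le k},
\]
and $F_2(s):=\det(1-K_\Ai)_{L^2(s,\infty)}$ for the Tracy-Widom distribution function \cite{TW}. To our knowledge, the following is the best edge result available for \eqref{PN}.

\begin{thrm*}[\cite{KV}]
Let $h$ be a Schwartz function whose Fourier transform $\hat h$ decays exponentially. There is $\alpha^h$ such that for even $Q$ with $\inf Q''>\alpha^h$, the rescaled correlation functions at the edge converge to $\AI_k$ and the law of the rescaled $x_{\max}$ converges to $F_2$. If $\hat h\le0$, the errors are $\O(N^{-1/3+\ve})$ for arguments bounded from below.
\end{thrm*}

Our hypotheses concern the energy. Put $\nu(f):=\int f\,d\nu$ and
\begin{gather*}
h(\nu,\nu'):=\iint h(x-y)\,d\nu(x)d\nu'(y),\qquad \Sigma(\nu):=-\iint\log|x-y|\,d\nu(x)d\nu(y),\\
I(\nu):=\nu(Q)+\tfrac12h(\nu,\nu)+\Sigma(\nu).
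\end{gather*}
A minimizer $\mu$ of $I$ among probability measures is the equilibrium measure of the field $V:=Q+h*\mu$. Its support $S$ therefore consists of finitely many intervals $S_i=[a_i,b_i]$, $1\le i\le q$, and for some constant $\ell$ the function
\[
\eta(x):=V(x)-2\int\log|x-y|\,d\mu(y)-\ell
\]
is nonnegative and vanishes on $S$ (see \cite{DKMVZ}). As usual, $\mu$ is called \emph{regular} if $\eta>0$ off $S$ and the density on $S_i$ is $\sqrt{(x-a_i)(b_i-x)}$ times an analytic function that is positive on $S_i$. Let $\omega_i$ be the arcsine law of $S_i$. A \emph{variation} is a signed measure on $S$ of total mass $0$ that has, on each $S_i$, a real analytic density with respect to $\omega_i$.
\begin{enumerate}
\item[(A1)] $I$ has a unique minimizer $\mu$, and $\mu$ is regular.
\item[(A2)] $\HH(\sigma):=2\Sigma(\sigma)+h(\sigma,\sigma)>0$ for every variation $\sigma\ne0$.
\end{enumerate}

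Let $[a,b]:=S_q$ be the rightmost interval. The function $\zeta:=(\frac34\eta)^{2/3}$ continues analytically from the right to a neighborhood of $b$. We define $c^*>0$ and $\kappa_1$ by
\[
\zeta(x)=c^*(x-b)+\kappa_1\big(c^*(x-b)\big)^2+\dots
\]
With the Chebyshev polynomials $T_k$, $k\ge1$, we set
\[
\phi_{ik}(x):=\frac2{\sqrt k}\,T_k\Big(\frac{2x-a_i-b_i}{b_i-a_i}\Big)\ \text{ near }S_i,\qquad \sigma_{ik}:=\frac k2\,\phi_{ik}\,\omega_i,
\]
and $\phi_{ik}:=0$ near the other intervals. If $q=1$ we drop the index $i$ and put $A_{kl}:=h(\sigma_k,\sigma_l)$. These entries decay exponentially. Given (A1), condition (A2) then means $\det(1+A)\ne0$ (Lemma \ref{null}), and in that case we let
\[
\Gamma:=-A(1+A)^{-1},\qquad \Gamma_*:=\sum_{k,l}\sqrt{kl}\,\Gamma_{kl}.
\]

\begin{thrm}\label{main}
Assume \textup{(A1)} and \textup{(A2)}. There are real numbers $b_N=b+\O(1/N)$ and $\kappa_2=\kappa_2(N)=\O(1)$ with the following properties.
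\begin{enumerate}[a)]
\item For fixed $k$ and $t_0$, uniformly in $t\in[t_0,\infty)^k$,
\begin{multline*}
\Big(\frac{N^{1/3}}{c^*}\Big)^k\rho_N^k\Big(b_N+\frac{t_1}{c^*N^{2/3}},\dots,b_N+\frac{t_k}{c^*N^{2/3}}\Big)\\
=\AI_k(t)+N^{-2/3}\Big[\kappa_1\sum_j\partial_j\big(t_j^2\AI_k(t)\big)+\kappa_2\Big(\sum_j\partial_j\Big)^2\AI_k(t)\Big]+\O(N^{-1}).
\end{multline*}
\item For every $\ve>0$, uniformly in $s\in\R$,
\[
P_N\big((x_{\max}-b_N)c^*N^{2/3}\le s\big)=F_2(s)+\frac{\kappa_1s^2F_2'(s)+\kappa_2F_2''(s)}{N^{2/3}}+\O(N^{-1+\ve}).
\]
\item If $q=1$, then $b_N=b$ and $\kappa_2=\dfrac{8\Gamma_*-1}{4c^*(b-a)}-\dfrac{\kappa_1}4$.
\end{enumerate}
\end{thrm}

\begin{remark}\leavevmode
\begin{enumerate}[a)]
\item The functions $s^2F_2'$ and $F_2''$ are linearly independent. For $q=1$ the Kolmogorov distance to $F_2$ is thus of exact order $N^{-2/3}$, unless $\kappa_1=\kappa_2=0$. The exception never occurs for positive-definite $h$, since then $\Gamma_*\le0$. For such $h$, uniqueness of $\mu$ and (A2) hold for every $Q$.
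\item For the GUE, the rate $N^{-2/3}$ and the correction term are due to \cite{Choup,JM}. Liu, Mao and Zhang \cite{LMZ} obtained complete expansions for $h=0$ and one-cut regular polynomial $Q$. Our correction term reduces to theirs in that case. Edge universality for weak multi-trace perturbations was shown by transport methods in \cite{FG}.
\item Condition (A2) is a version of the local strict convexity under which Borot, Guionnet and Kozlowski \cite{BGK} expand the partition function.
\end{enumerate}
\end{remark}

For connected support, (A2) is also necessary.

\begin{thrm}\label{critical}
Assume \textup{(A1)}, $q=1$ and $\det(1+A)=0$. Then there are an integer $p\ge2$ and $c>0$ such that $N^{1/p}(x_{\max}-b)$ converges in law to the distribution with density proportional to $\exp(-cy^{2p})$.
\end{thrm}

Thus, under (A1) and for $q=1$, an affine rescaling of $x_{\max}$ converges to the Tracy-Widom law if and only if $\det(1+A)\neq0$. The next result shows that $\alpha^h=\sup(-h'')$ works for all $h$, which was known for positive-definite $h$ \cite{KV}, and that no smaller multiple does.

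\begin{thrm}\label{convex}\leavevmode
\begin{enumerate}[a)]
\item If $\inf Q''>\sup(-h'')$, then \textup{(A1)} and \textup{(A2)} hold and $q=1$.
\item For every $\ve\in(0,1)$ there are an even $Q$ and a Schwartz function $h$ with exponentially decaying $\hat h$ such that
\[
\inf Q''\ge(1-\ve)\sup(-h'')>0
\]
and Theorem \ref{critical} applies with $p=2$.
\end{enumerate}
\end{thrm}

We come to the upper tail, for $q=1$. In \cite{KV} it is shown that $P_N(x_{\max}>t)$ agrees with
\[
\mathcal F_N(t):=\frac{(b-a)\,e^{-N\eta(t)}}{8\pi N(t-a)(t-b)\eta'(t)}
\]
up to bounded factors for bounded $t$, and that the ratio tends to $1$ for moderate deviations. It is conjectured there that for fixed $t>b$ the ratio has a limit $B(t)>1$ which increases strictly with $t$. For $t>b$ let
\[
d\omega^t(x):=\frac{\sqrt{(t-a)(t-b)}}{t-x}\,d\omega(x),\qquad \nu_t:=\delta_t-\omega^t,\qquad w_k(t):=h(\nu_t,\sigma_k).
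\]
The measure $\omega^t$ is the balayage of $\delta_t$ onto $[a,b]$. Define
\begin{align}\label{defB}
B(t):=\exp\Big\{-\tfrac12h(\nu_t,\nu_t)+\tfrac12\big\la w(t),(1+A)^{-1}w(t)\big\ra\Big\}.
\end{align}

\begin{thrm}\label{tail}
Assume \textup{(A1)}, \textup{(A2)} and $q=1$. Let $h$ be analytic and bounded in a strip around $\R$, as is the case when $\hat h$ decays exponentially. Put $\ve_N(t):=N^{-1}(1+(t-b)^{-3/2})$.
\begin{enumerate}[a)]
\item Uniformly in all $t\ge b+N^{-2/3}$,
\[
P_N(x_{\max}>t)=\big(1+\O(\ve_N(t))\big)\,\frac{b-a}{8\pi}\int_t^\infty\frac{B(x)\,e^{-N\eta(x)}}{(x-a)(x-b)}\,dx.
\]
\item If $\inf V''>0$, then
\[
P_N(x_{\max}>t)=B(t)\mathcal F_N(t)\big(1+\O(\ve_N(t))\big)
\]
uniformly for bounded $t\ge b+N^{-2/3}$. If also $Q''=\O(Q'^2)$ at $+\infty$, no upper bound on $t$ is needed.
\item $B$ is analytic at $b$, with $B(b)=1$ and $B'(b)=8\Gamma_*/(b-a)$. For a Schwartz function $h\ne0$ we have $B>1$ on $(b,\infty)$ if $\hat h\le0$, and $B<1$ if $\hat h\ge0$. For the negative-definite function $h(t)=-e^{-t^2}\cos t$ and $Q(x)=\alpha x^2$ with $\alpha$ large, $B$ is not monotone.
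\end{enumerate}
\end{thrm}

\begin{remark}
The conjectured limit therefore exists, while the conjectured inequality and monotonicity fail in general. The error term $\O(\sqrt{t-b})$ obtained in \cite{KV} for $\hat h\le0$ improves to $\O(t-b)$ for all $h$. For $h=0$ we have $B=1$, in agreement with \cite{EKS}. We do not treat singular or non-unique minimizers, nor degenerate minimizers with $q>1$.
\end{remark}

Section \ref{outline} writes $P_N$ as an average of determinantal ensembles with complex weights. Theorem \ref{main} is proved in Section \ref{proofmain} and the other theorems in Section \ref{largest}. The determinantal asymptotics are derived in Appendix \ref{app}. The letters $c,C$ denote positive constants that may change from line to line, and $N$ is always large.

\section{Outline of the Method}\label{outline}
We use the Gaussian linearization of \cite{GV}, with complex fields and fixed particle numbers in each interval as in Shcherbina's work \cite{Sh} on multi-cut $\beta$-ensembles. The interaction is split into a positive and a negative part in coordinates that are orthonormal for the logarithmic energy. With this splitting, (A2) makes the Gaussian average absolutely convergent. The analytic continuation of \cite{KV}, which loses all rates, is then unnecessary. A field moves the rescaled edge by $\O(N^{-1/3})$, but this shift is linear in the field, and after centering only its variance remains. In this section and the next we assume (A1) and (A2).

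For $x,y$ near $S$ let $W(x,y):=h(x-y)$ if both points are near the same interval, and $W(x,y):=h(x-y)-2\log|x-y|$ otherwise. Fix $\varrho>1$ such that the closed Bernstein ellipses of parameter $\varrho^5$ around the $S_i$ are disjoint and $Q,W$ continue analytically to them. Let $D$ be the union of the open ellipses of parameter $\varrho$. Let $J=\bigcup J_i\subset D$, where $J_i$ is a compact interval containing $S_i$ in its interior. For a sequence $\theta=(\theta_{ik})$ put
\[
\|\theta\|:=\sum\varrho^k|\theta_{ik}|,\qquad f[\theta]:=\sum\theta_{ik}\phi_{ik},\qquad\sigma[\theta]:=\sum\theta_{ik}\sigma_{ik}.
\]
Then $|f[\theta]|\le2\|\theta\|$ on $D$. The pairing $\la\cdot,\cdot\ra$ of sequences is bilinear, and $|\cdot|$ is the $\ell^2$ norm. On each ellipse, an analytic function $f$ equals $\sum\sigma_{ik}(f)\phi_{ik}$ up to a constant. On $S_i$ one has
\begin{align}\label{cheb}
-2\log|x-y|=\mathrm{const}+\sum_k\phi_{ik}(x)\phi_{ik}(y).
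\end{align}
Hence the bilinear form $\HH$ has the matrix $1+A$ on the $\sigma_{ik}$, where
\[
A_{ik,jl}:=W(\sigma_{ik},\sigma_{jl})=\O(\varrho^{-4(k+l)}).
\]
Eigenvectors of $A$ with nonzero eigenvalue decay exponentially and so define variations. By (A2), the spectral decomposition $A=A^+-A^-$ therefore satisfies $A^-\le1-c$. Since the diagonal entries of $A^\pm$ are at most the square roots of those of $A^2$,
\begin{align}\label{decay}
A^\pm_{ik,jl}=\O(\varrho^{-2(k+l)}).
\end{align}

Write $\mu=\sum\beta_i\mu_i$ with probability measures $\mu_i$ on $S_i$. Then $\mu_i$ is the regular equilibrium measure on $J_i$ of
\[
U_i:=\beta_i^{-1}\Big(Q+\int W(\cdot,y)\,d\mu(y)\Big),\qquad\text{and}\qquad\beta_i\big(\mu_i(U_i)+2\Sigma(\mu_i)\big)=\ell .
\]
For $x\in J^N$ let $n_i$ be the number of particles in $J_i$, and set
\[
d_i:=n_i-N\beta_i,\quad \pi_d:=\sum d_i\mu_i,\quad M:=\sum_j\delta_{x_j}-\sum_in_i\mu_i,\quad m_{ik}:=M(\phi_{ik}).
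\]
Let $P_{n_i,U_i}$ be the ensemble on $J_i^{n_i}$ with density proportional to $\prod|x_j-x_l|^2e^{-n_i\sum U_i(x_j)}$, let $Z_{n_i,U_i}$ be its normalizing constant, and put $P_d:=\bigotimes_iP_{n_i,U_i}$. Denote by $P_N^J$ the measure $P_N$ conditioned on $J^N$. Expanding $W$ around $N\mu$ shows that, on unordered configurations, $P_N^J$ is proportional to
\[
\sum_d\ \prod_i\Big(\frac{Z_{n_i,U_i}}{n_i!}e^{d_in_i\mu_i(U_i)}\Big)\exp\Big\{\sum_id_i\int_{J_i}U_i\,dM-\tfrac12W(\pi_d+M,\pi_d+M)\Big\}P_d .
\]
Let $|d|\le\delta N$, with a small $\delta$ to be chosen below. By Proposition \ref{det} a), the $i$-th factor of the product equals
\[
(2\pi)^{n_i}N^{-1/12}\exp\big\{-N^2\beta_i^2(\mu_i(U_i)+\Sigma(\mu_i))-N\ell d_i-d_i^2\Sigma(\mu_i)\big\}
\]
up to a factor in $[c,C]$. We have $\sum d_i=0$. After a common normalization, the $d$-th term is therefore
\begin{align}\label{dterm}
c_d\exp\big\{-\tfrac12\HH(\pi_d)+\la w_d,m\ra-\tfrac12\la m,Am\ra\big\}P_d,\qquad c\le c_d\le C,
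\end{align}
where $(w_d)_{ik}:=d_i\sigma_{ik}(U_i)-W(\pi_d,\sigma_{ik})=-\HH(\pi_d,\sigma_{ik})$.

We complete the square. The vector $m_d:=(1+A)^{-1}w_d=w_d-Am_d$ satisfies $\|m_d\|\le C|d|$. By (A2),
\[
\mathcal S(d):=\HH(\pi_d)-\la w_d,m_d\ra=\HH(\pi_d+\sigma[m_d])\ge c|d|^2.
\]
The exponent in \eqref{dterm} equals
\[
-\tfrac12\mathcal S(d)+\la m_d,m\ra-\tfrac12|m_d|^2-\tfrac12\la m-m_d,A(m-m_d)\ra.
\]
Let $\xi^\pm$ be independent centered Gaussian sequences with covariances $A^\pm$, with expectation $\E$. Put $\xi:=\xi^-+\ii\xi^+$ and $\theta:=m_d+\xi$. Then \eqref{dterm} is $(\E\,\mathcal G_{d,\xi})P_d$, where
\begin{align}\label{G}
\mathcal G_{d,\xi}:=c_d\,e^{-\frac12\mathcal S(d)+\frac12\la\xi,\xi\ra}\;e^{\la\theta,m\ra-\frac12\la\theta,\theta\ra},\qquad|\mathcal G_{d,\xi}|=\mathcal G_{d,\xi^-}.
\end{align}

Under the weight $e^{|\xi^-|^2/2}$, the sequence $\xi^-$ is Gaussian with covariance $A^-(1-A^-)^{-1}\le CA^-$. By \eqref{decay} and Minkowski's inequality, the $L^p$ norms of $\|\xi^\pm\|$ are $\O(\sqrt p)$, with or without this weight. So there is $c_0>0$ with
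\begin{align}\label{subG}
\sum_de^{-\frac12\mathcal S(d)}\,\E\,e^{\frac12|\xi^-|^2+c_0\rr^2}\le C,\qquad\rr:=|d|+\|\xi^-\|+\|\xi^+\|.
\end{align}
Diagonalizing $A$ gives, with $\Gamma=-A(1+A)^{-1}$ and for $v_{ik}=\O(\varrho^k)$,
\begin{align}\label{gauss}
\E\,e^{\frac12\la\xi,\xi\ra+\la v,\xi\ra}=\det(1+A)^{-1/2}e^{\frac12\la v,\Gamma v\ra}.
\end{align}
The last factor of $\mathcal G_{d,\xi}$ will turn out to have $P_d$-integral close to $1$. The relevant average is thus
\[
\M[\varphi]:=\frac{\sum_{|d|\le\delta N}c_d\,e^{-\frac12\mathcal S(d)}\,\E\big[e^{\frac12\la\xi,\xi\ra}\varphi(d,\xi)\big]}{\det(1+A)^{-1/2}\sum_{|d|\le\delta N}c_d\,e^{-\frac12\mathcal S(d)}}.
\]
Its denominator lies in $[c,C]$, because some admissible $d$ has $|d|\le q$.

\section{Detailed proof of Theorem \ref{main}}\label{proofmain}
\subsection*{Truncation}
For $t\in\R^k$, $k\geq0$, let $P_N(\cdot\,|\,t)$ be the law of the other $n=N-k$ particles given that the first $k$ are at $t$. Let $L$ be their empirical measure and $\rho(x\,|\,t)$ the density of one of them.

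\begin{lemma}\label{trunc}
Assume only \textup{(A1)}. Fix $k$, a weak neighborhood $\mathcal B$ of $\mu$ and a neighborhood $J$ of $S$. Uniformly in $t\in\R^k$,
\[
P_N(L\notin\mathcal B\,|\,t)\le e^{-cN^2},\qquad \sup_x\rho(x\,|\,t)\le e^{o(N)},\qquad\rho(x\,|\,t)\le\frac{e^{-cN}}{1+x^2}\quad(x\notin J).
\]
\end{lemma}
\begin{proof}
The conditional density is proportional to
\[
\exp\Big\{-\sum_{i\ne j}\mathsf k(x_i,x_j)\Big\}\prod_je^{-(k+1)Q(x_j)}\psi_t(x_j),\qquad\psi_t(x):=\prod_{i\le k}\frac{(x-t_i)^2}{1+t_i^2}e^{-h(x-t_i)},
\]
where $\mathsf k(x,y):=\frac12(Q(x)+Q(y)+h(x-y))-\log|x-y|$. Uniformly in $t$, we have $\psi_t(x)\le C(1+x^2)^k$ and $\mu(\log\psi_t)\ge-C$. By Jensen's inequality with respect to $\mu^{\otimes n}$, the normalizing constant is at least $e^{-n^2I(\mu)-CN}$. Also $\int e^{-(k+1)Q}\psi_t\le C$. The usual large deviation upper bound, by truncation of $\mathsf k$ \cite[Section 2.6.1]{AGZ}, now gives the first claim. Since $\mathsf k(x,y)\ge\frac14(Q(x)+Q(y))-C$, the same bound holds for the event $L(Q)>K$ if $K$ is large.

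Call $y\in\R^{n-1}$ good if its empirical measure $\nu$ lies in a small neighborhood of $\mu$ and $\nu(Q)\le K$. By the first step with $k+1$ points, $y$ is good with probability at least $1/2$ given $(t,x)$. Hence
\[
\rho(x\,|\,t)\le2\sup_{y\text{ good}}\frac{g_y(x)}{\int g_y},\qquad g_y(x):=\psi_t(x)e^{-NQ(x)}\prod_j(x-y_j)^2e^{-h(x-y_j)}.
\]
Given $\ve>0$, Jensen's inequality with respect to $\mu$ yields $\int g_y\ge e^{-N(\ell+\ve)}$ if the neighborhood is small. The function
\[
(x,\nu)\mapsto Q(x)+h*\nu(x)-2\int\log|x-u|\,d\nu(u)
\]
is lower semicontinuous on $\R\times\{\nu(Q)\le K\}$. It is at least $Q(x)-\log(1+x^2)-C$, and it equals $\ell+\eta(x)$ at $\nu=\mu$. As $\eta\ge0$ everywhere and $\eta\ge c$ off $J$, the other two claims follow.
\end{proof}

In particular, $\rho_N^k\le e^{-cN}$ off $J^k$. Passing from $P_N$ to $P_N^J$ changes probabilities by $\O(e^{-cN})$, and it changes $\rho_N^k$ on $J^k$ by a factor $1+\O(e^{-cN})$.

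\subsection*{Averaging over the fields}
Let $P_{d,\theta}$ be the complex measure $e^{\la\theta,m\ra}P_d$, normalized to mass one. It is a product of the determinantal ensembles of Appendix \ref{app}, and we write $K_{n_q,\theta}$ for the kernel of the last factor. An \emph{observable} $\Theta$ is one of two kinds of linear functionals of a measure on configurations.
\begin{enumerate}[(i)]
\item The integral of a symmetric function bounded by $CN$. We put $\bar\Theta:=1$.
\item The $k$-point intensity $\frac{N!}{(N-k)!}\rho^k$ at a point $t\in J_q^k$. We put
\[
\bar\Theta:=\max_{|d|\le\delta N}\prod_jK_{n_q,0}(t_j,t_j).
\]
\end{enumerate}

\begin{prop}\label{average}
Let $\delta$ be small, $\Lambda>0$ and $N^{-1}\le\ve\le1$. Suppose that $\varphi(d,\xi)=\O(\Lambda e^{C\rr})$, and that $\Theta(P_{d,\theta})=\varphi(d,\xi)+\O(\ve\Lambda e^{C\rr})$ for $\rr\le(\log N)^{2/3}$. Then for every fixed $K$
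\[
\Theta(P_N^J)=\M[\varphi]+\O(\ve\Lambda+N^{-K}\bar\Theta).
\]
In case \textup{(ii)} one always has $\Theta(P_N^J)\le C\bar\Theta$. If $q=1$, then uniformly for real $w$ with $\|w\|\le C$,
\begin{align}\label{laplace}
\int e^{\la w,m\ra-\frac12\la m,Am\ra}dP_{N,V}=\frac{e^{\frac12\la w,(1+A)^{-1}w\ra}}{\det(1+A)^{1/2}}\big(1+\O(N^{-1})\big).
\end{align}
\end{prop}
\begin{proof}
We first remove very large fields. Let $\chi(x):=0$ if $|d|>\delta N$. Otherwise let
\[
\chi(x):=\frac{\E[\mathcal G_{d,\xi};\|\xi^-\|\le\delta N]}{\E\,\mathcal G_{d,\xi}}=\operatorname{Prob}\big(\|\xi^-+A^-(m-m_d)\|\le\delta N\big)\in[0,1],
\]
where the equality is the Gaussian shift formula. By \eqref{decay},
\[
\|A^-(m-m_d)\|\le C|d|+C\sum\varrho^{-2k}|m_{ik}|,
\]
and $|m_{ik}|\le4N\varrho^k$. So there is a weak neighborhood $\mathcal B$ of $\mu$ such that $\chi\ge1-e^{-cN^2}$ whenever $L\in\mathcal B$. By Lemma \ref{trunc}, we may replace $P_N^J$ by the probability measure proportional to $\chi P_N^J$. The error is exponentially small, and in case (ii) it is a relative error. For the new measure the observable equals $\mathcal N(\Theta)/\mathcal N(1)$, where $1$ denotes the total mass and
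\[
\mathcal N(\Theta):=\sum_{|d|\le\delta N}\E\big[\Theta(\mathcal G_{d,\xi}P_d);\ \|\xi^-\|\le\delta N\big].
\]

For real $\theta$, Hadamard's inequality and the extremal property of Christoffel functions give, as in \cite{KV},
\[
\det[K_{n,\theta}(t_i,t_j)]\le e^{4k\|\theta\|}\prod_jK_{n,0}(t_j,t_j).
\]
Combining this with \eqref{G} and Proposition \ref{det} b), we obtain in case (ii)
\[
|\Theta(\mathcal G_{d,\xi}P_d)|\le C\bar\Theta\exp\big\{-\tfrac12\mathcal S(d)+\tfrac12|\xi^-|^2+C\delta\rr^2+Ck\rr\big\}.
\]
In case (i) the same holds with $k=0$ and an extra factor $N$. Choose $\delta$ with $C\delta<c_0/2$. By \eqref{subG}, the region $\rr>(\log N)^{2/3}$ contributes $\O(N^{-K}\bar\Theta)$ to $\mathcal N(\Theta)$ and $\O(N^{-K}\Lambda)$ to $\M[\varphi]$. In case (ii) we also get $\mathcal N(\Theta)\le C\bar\Theta$.

For $\rr\le(\log N)^{2/3}$, Proposition \ref{det} c) gives
\[
\Theta(\mathcal G_{d,\xi}P_d)=c_d\,e^{-\frac12\mathcal S(d)+\frac12\la\xi,\xi\ra}\,\Theta(P_{d,\theta})\big(1+\O(e^{C\rr}/N)\big).
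\]
The errors are integrable by \eqref{subG}. In particular $\mathcal N(1)$ is the denominator of $\M$ up to $\O(1/N)$, and the first two assertions follow.

For \eqref{laplace}, repeat the evaluation of $\mathcal N(1)$ with $w$ in place of $w_d$ and $-\la w,(1+A)^{-1}w\ra$ in place of $\mathcal S(d)$. The factor $\chi$ can still be inserted, because $e^{\la w,m\ra}=e^{\O(N)}$.
\end{proof}

\subsection*{Expansion of the determinants}
We use the notation
\begin{gather}
\lambda:=\frac2{\sqrt{c^*(b-a)}}\sum_k\sqrt k\,\theta_{qk},\qquad\kappa_0:=\frac{\kappa_1}4+\frac1{4c^*(b-a)},\label{lambda}\\
\partial:=\partial_t+\partial_{t'},\qquad\mathcal V:=t^2\partial_t+t'^2\partial_{t'}+t+t',\nonumber\\
K^{[N]}:=\Big(1-N^{-1/3}\lambda\partial+N^{-2/3}\big[\kappa_1\mathcal V+(\tfrac12\lambda^2-\kappa_0)\partial^2\big]\Big)K_\Ai .\label{Kexp}
\end{gather}
Further, $\varpi(t):=e^{-t}$ for $t\ge0$ and $\varpi(t):=(1+|t|)^C$ for $t<0$.

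\begin{proof}[Proof of Theorem \ref{main}]
Take $r$ from Proposition \ref{det}, applied to $U_q$. Let $\hat K$ be $(c^*N^{2/3})^{-1}K_{n_q,\theta}$ in the variables $x=b+t/(c^*N^{2/3})$, set to zero if an argument $x$ exceeds $b+r$. The function $\eta$ belonging to $U_q$ is $\eta/\beta_q$, and $n_q=\beta_qN(1+\O(|d|/N))$. So the powers of $\beta_q$ cancel in Proposition \ref{det} d), and for $\rr\le(\log N)^{2/3}$
\begin{align}\label{Khat}
\hat K(t,t')=K^{[N]}(t,t')+\O\big(N^{-1}e^{C\rr}\varpi(t)\varpi(t')\big),\qquad t,t'\ge-\tfrac12\log N.
\end{align}
By Lemma \ref{trunc}, points and particles beyond $b+r$ may be ignored.

Let $\Delta(K)$ be either $\det[K(t_i,t_j)]$ or the Fredholm series of $K$ on $(s,\infty)$. Then $\Delta(\hat K)$ is the rescaled $k$-point intensity, respectively the gap probability, of $P_{d,\theta}$. Write $\Delta_0$ for $\AI_k$, respectively $F_2$, and let $\partial$ act on it as $\sum\partial_j$, respectively $d/ds$. We compute the derivatives of $\Delta$ at $K_\Ai$.

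The kernel $\partial K_\Ai=-\Ai\otimes\Ai$ has rank one, so $\Delta''[\partial K_\Ai,\partial K_\Ai]=0$. Differentiating along translations therefore gives
\[
\Delta'[\partial K_\Ai]=\partial\Delta_0,\qquad\Delta'[\partial^2K_\Ai]=\partial^2\Delta_0.
\]
Differentiating along the changes of variables $t\mapsto t+ut^2$ at $u=0+$ shows that $\Delta_1:=\Delta'[\mathcal VK_\Ai]$ is $\sum\partial_j(t_j^2\AI_k)$, respectively $s^2F_2'$. By Taylor's formula,
\begin{align}\label{Dexp}
\Delta(\hat K)=\Delta_0-\frac{\lambda\,\partial\Delta_0}{N^{1/3}}+\frac{\kappa_1\Delta_1+(\frac12\lambda^2-\kappa_0)\partial^2\Delta_0}{N^{2/3}}+\text{error}.
\end{align}
For the finite determinant, the error is $\O(e^{C\rr}/N)$ on $[t_0,\infty)^k$.

For the Fredholm series let $s\ge-s_N$, where $s_N:=(13\log N)^{1/3}$. Use the norm $\|K\|_{L^2}+\int|K(t,t)|\,dt$ on kernels over $(s,\infty)$. By \cite[Chapter 9]{Simon},
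\[
\Delta(K)=e^{-\int K(t,t)dt}{\det}_2(1-K),\qquad|{\det}_2(1-K)|\le e^{\|K\|_{L^2}^2/2}.
\]
Moreover $\|K_\Ai\|_{L^2}^2\le\int_s^\infty K_\Ai(t,t)\,dt=\O(\sqrt{\log N})$. So the entire function $\Delta$ is $N^{o(1)}$ on the unit ball around $K_\Ai$. By Cauchy's estimates and \eqref{Khat}, the error in \eqref{Dexp} is $\O(e^{C\rr}N^{-1+\ve})$.

Now apply Proposition \ref{average}, noting that $\bar\Theta$ is polynomially bounded by Proposition \ref{det} d). We obtain \eqref{Dexp} for $P_N$, with $\M[\lambda]$ and $\M[\lambda^2]$ in place of $\lambda$ and $\lambda^2$. These numbers are real and bounded by \eqref{subG} and \eqref{gauss}. The factor $N!/(N-k)!$ is $N^k(1+\O(1/N))$.

As $s\to-\infty$, we have $\log F_2(s)\sim-|s|^3/12$, and the derivatives of $\log F_2$ grow polynomially \cite{TW}. Hence all terms of the expansion are $\O(1/N)$ for $s\le-s_N$. By monotonicity of the distribution function, the expansion extends to all $s\in\R$.

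Finally, shift the arguments by $N^{-1/3}\M[\lambda]$ and expand once more. This proves a) and b) with
\[
b_N=b+\frac{\M[\lambda]}{c^*N},\qquad\kappa_2=\tfrac12\big(\M[\lambda^2]-\M[\lambda]^2\big)-\kappa_0.
\]
If $q=1$, then $d=0$ and $\theta=\xi$. In this case \eqref{gauss} gives $\M[\lambda]=0$ and $\M[\lambda^2]=4\Gamma_*/(c^*(b-a))$, which is c).
\end{proof}

\section{Proofs of the Further Results on the Largest Particle}\label{largest}
From now on $q=1$. Let $X$ be the Banach space of bounded analytic functions on $D$ that are real on $D\cap\R$, and let $\mu_U$ be the equilibrium measure on $J$ of a field $U$.

\subsection*{Degenerate minimizers}
\begin{lemma}\label{null}
Assume \textup{(A1)}. Then $1+A\ge0$, so that \textup{(A2)} is equivalent to $\det(1+A)\ne0$. Every nonzero $e\in\ker(1+A)$ satisfies $\sum\sqrt k\,e_k\ne0$. In particular, the kernel has dimension at most one.
\end{lemma}
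\begin{proof}
For probability measures $\nu$ on $[a,b]$ of finite energy,
\begin{align}\label{quad}
I(\nu)=I(\mu)+\tfrac12\HH(\nu-\mu).
\end{align}
The density of $\sigma[e]$ with respect to $\omega$ takes the values $\sum(\pm1)^k\sqrt k\,e_k$ at $b$ and $a$. Finite sequences for which both values vanish are dense in $\ell^2$. For them, regularity gives $\mu+\ve\sigma[e]\ge0$ if $\ve$ is small. Hence $1+A\ge0$.

A vector $e$ in the kernel decays exponentially, so $\sigma[e]$ is a variation. Suppose its density vanishes at $b$. After a change of sign, the density is nonnegative at $a$. Then $\mu+\ve\sigma[e]\ge0$ for small $\ve>0$, and this measure is a minimizer by \eqref{quad}. Uniqueness forces $e=0$.
\end{proof}

The next lemma does not assume that $\mu$ minimizes $I$.

\begin{lemma}\label{reduce}
Let $\mu$ be the equilibrium measure of $V=Q+h*\mu$, and let it be regular with support $[a,b]$. Suppose that $1+A\ge0$ has a kernel spanned by the unit vector $e$. Put
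\[
g:=f[e]-\mu(f[e]),\qquad I_y(\nu):=I(\nu)+\tfrac12(\nu(g)-y)^2.
\]
If $D$, $J$ and $|y|$ are small enough, $I_y$ has a unique minimizer $\mu^y=\mu_{V-f_y}$ among probability measures on $J$. Here $f_y\in X$ is analytic in $y$, $f_0=0$, and $\sigma_k(f_y)=ye_k+\O(y^2)$. The function $\Phi(y):=I_y(\mu^y)-I(\mu)$ is analytic, and $\Phi'(y)=y-\mu^y(g)=\O(y^2)$.
\end{lemma}
\begin{proof}
The kernel $h(x-x')+g(x)g(x')$ has the matrix $A+e\otimes e$, and $1+A+e\otimes e\ge c$. By continuity, this bound persists for the Chebyshev basis of $J$ if $J$ is close to $[a,b]$. By \eqref{cheb} for $J$, the functional $I_y$ is then strictly convex on probability measures on $J$. So $\mu_{V-f}$ is its minimizer as soon as
\begin{align}\label{fix}
f+h*(\mu_{V-f}-\mu)+\big(\mu_{V-f}(g)-y\big)g=0.
\end{align}
By Lemma \ref{perturb}, the left side is an analytic map $X\times\R\to X$ near $0$. Its $f$-derivative at $0$ is the identity plus a compact operator. It fixes constants and acts on the coordinates $\sigma_k(f)$ as $1+A+e\otimes e$, so it is invertible. The implicit function theorem provides $f_y$, whose derivative at $0$ has the coordinates $(1+A+e\otimes e)^{-1}e=e$. The formula for $\Phi'$ follows from the minimality of $\mu^y$. Lastly, $\frac d{dy}\mu^y(g)=|e|^2=1$ at $y=0$.
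\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Both lemmas apply. The upper endpoint $b^y$ of the support of $\mu^y$ has a nonzero derivative $\dot b$ at $y=0$, by Lemmas \ref{null} and \ref{perturb}. Uniqueness of $\mu$ gives $\Phi(y)>0$ for $y\ne0$. Hence $\Phi(y)\sim cy^{2p}$ with an integer $p\ge2$.

We use the Gaussian smoothing known from the Curie-Weiss model \cite{EN}. Let $x$ have law $P_N^J$ and put $Y:=L(g)+Z/N$, with $Z$ an independent standard normal variable. By Lemma \ref{trunc}, $Y\to0$ in probability. Given $Y=y$, the law of $x$ is proportional to
\[
e^{-\frac12N^2(L(g)-y)^2}P_N^J,\qquad\text{that is, to}\qquad e^{-\frac12\la m,A^ym\ra}P_{N,V-f_y}.
\]
Here $m$ and $A^y$ are formed with $\mu^y$ and the kernel $h(x-x')+g(x)g(x')$.

This is of the form \eqref{dterm}. For small $y$ we have $1+A^y\ge c$, and the analyticity and regularity bounds are uniform. So \eqref{subG} and Proposition \ref{det} hold uniformly. For observables of type (i), the only other input to Proposition \ref{average} is that $L$ lies in a fixed neighborhood $\mathcal B$ of $\mu$ with probability $1-e^{-cN^2}$. This is true for $|y|\le y_0$ with $y_0$ small, since $P_N^J(|L(g)|\le y_0)\ge1/2$ implies
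\[
\operatorname{Prob}(L\notin\mathcal B\,|\,Y=y)\le2e^{2N^2y_0^2}P_N^J(L\notin\mathcal B).
\]

Apply Proposition \ref{average} to $N(L-\mu^y)(g)$. By Proposition \ref{det} c) we may take $\varphi=\sigma[\xi](g)$, and $\M[\varphi]=0$. So the conditional mean of $L(g)$ is $\mu^y(g)+\O(N^{-2})$. The logarithmic derivative of the density $p_N$ of $Y$ is $N^2$ times the conditional mean of $L(g)-y$, that is, $-N^2\Phi'(y)+\O(1)$. Therefore
\[
p_N(y)=p_N(0)\,e^{-N^2\Phi(y)+\O(|y|)},\qquad|y|\le y_0,
\]
and $N^{1/p}Y$ has a limit density proportional to $\exp(-cy^{2p})$.

Proposition \ref{average} also applies to the gap probabilities in \eqref{Dexp}, uniformly in $|y|\le y_0$. Since $x_{\max}<b+r/2$ with probability tending to one, it follows that $N^{2/3}(x_{\max}-b^Y)$ is tight. As $1/p<2/3$, the difference $N^{1/p}(x_{\max}-b)-\dot b\,N^{1/p}Y$ tends to $0$ in probability.
\end{proof}

\subsection*{The convexity condition}
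\begin{proof}[Proof of Theorem \ref{convex} a)]
Let $\vartheta:=\sup(-h'')$, which is nonnegative because $h$ is bounded. Put $\tilde Q(x):=Q(x)-\vartheta x^2/2$ and $\tilde h(x):=h(x)+\vartheta x^2/2$. For compactly supported $\nu$,
\[
I(\nu)=\nu(\tilde Q)+\tfrac12\tilde h(\nu,\nu)+\tfrac\vartheta2\Big(\int x\,d\nu\Big)^2+\Sigma(\nu).
\]
Each term is convex in the quantile function of $\nu$, and the first is strictly convex (displacement convexity, cf.\ \cite{McCann}). So $\mu$ is unique. Since $\inf V''>0$, it is regular and $q=1$ (see \cite{KSSV}).

Every variation has the form $\sigma=-(v\mu)'$ with $v$ analytic on $[a,b]$. We use a known identity (cf.\ \cite{BLS}), whose proof we recall. Let $v[x,y]:=\frac{v(x)-v(y)}{x-y}$. On $(a,b)$,
\[
-2\int\log|x-y|\,d\sigma(y)=v(x)V'(x)-2\int v[x,y]\,d\mu(y).
\]
Integrate against $\sigma$ by parts, and use the relations
\begin{gather*}
\mu(V'vv')=\iint(vv')[x,y]\,d\mu\,d\mu,\\
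\big(v(x)\partial_x+v(y)\partial_y\big)v[x,y]=(vv')[x,y]-v[x,y]^2 .
\end{gather*}
This gives $2\Sigma(\sigma)=\mu(V''v^2)+\iint v[x,y]^2d\mu\,d\mu$. Consequently
\[
\HH(\sigma)\ge\mu(Q''v^2)+\tfrac12\iint h''(x-y)(v(x)-v(y))^2d\mu\,d\mu\ge(\inf Q''-\vartheta)\mu(v^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex} b)]
The support will be $[-1,1]$.

\emph{Step 1: the interaction.} For $\alpha\in[1,2]$ and large $R$ let
\[
h(t):=\alpha t^6e^{-t^2/R^2}+R^{15}e^{-t^2/(2R^{10})}.
\]
On $\R$ we have
\begin{align}\label{hbounds}
R^5-CR^4-\tfrac32R^{-5}t^2\le-h''(t)\le R^5+CR^4.
\end{align}
On bounded complex sets, $h(t)=R^{15}-R^5t^2/2+\alpha t^6+\O(R^{-2})$. The matrix $A$ splits into an even and an odd block, and the quadratic term only adds $R^5/4$ to $A_{11}$. The term $\alpha t^6$ contributes to $\la m,Am\ra$
\[
\tfrac{15}{16}\alpha\big(4m_2^2+\sqrt2\,m_2m_4\big)\ \text{ for even }m,\qquad-\tfrac{15}{16}\alpha\,m_3^2\ \text{ for odd $m$ with }m_1=0.
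\]
For $\alpha$ near $16/15$, the even block of $1+A$ is thus uniformly positive. In the odd block, the Schur complement of the first entry is $\operatorname{diag}(1-\frac{15}{16}\alpha,1,1,\dots)+\O(R^{-2})$. By the intermediate value theorem there is $\alpha=\alpha(R)\to16/15$ such that $1+A\ge0$ has a kernel spanned by an odd unit vector $e$. As $R\to\infty$, we may assume that $e$ tends to the third basis vector. Since $e=-Ae$, also $f[e]\to\phi_3$ in $X$.

\emph{Step 2: a local minimizer.} Let $\mu$ have density $\frac1{2\pi}G(x)\sqrt{1-x^2}$, where $G(x):=c_j+x^{2j}$ and $c_j\in[3,4]$ normalizes the mass. It is the regular equilibrium measure of the even polynomial $V$ with $V'=c_jx+\Pi_j$ and $V(0)=0$, where $\Pi_j$ is the polynomial part of $x^{2j}\sqrt{x^2-1}$ at infinity. The lower coefficients of $\Pi_j$ are nonpositive with sum at least $-1$. Hence
\begin{align}\label{Pi}
\Pi_j'(x)\ge2x^{2j}\quad(|x|\ge1),\qquad|\Pi_j'(x)|\le4j\quad(|x|\le1).
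\end{align}
Put $Q:=V-h*\mu$. Lemma \ref{reduce} applies, and $\Phi$ is even by symmetry. We claim that $\Phi''''(0)>0$ if first $j$ and then $R$ are large.

Let $m(\theta)_k:=(\mu_{V-f[\theta]}-\mu)(\phi_k)$. By Lemma \ref{perturb}, the derivative $m'(\theta)$ is the matrix $\mathcal C_{a,b}(\phi_k,\phi_l)$, where $[a,b]$ is the support of $\mu_{V-f[\theta]}$. In particular $m'(0)=1$. Let $m''$ and $m'''$ denote the higher derivatives at $0$. The coordinates of $f_y$ are $\theta=ye+y^2\theta^{(2)}+\dots$, with $\theta^{(2)}$ even. Equation \eqref{fix} reads $\theta+Am(\theta)=\Phi'(y)e$. Taking the terms of order $y^2$, and pairing with $e$, we obtain
\begin{gather*}
(1+A)\theta^{(2)}=-\tfrac12A\,m''[e,e],\\
\Phi'(y)=\la e,\theta-m(\theta)\ra=-y^3\big\la e,\,m''[e,\theta^{(2)}]+\tfrac16m'''[e,e,e]\big\ra+\O(y^5).
\end{gather*}
Only the even block of $A$ enters, so we may let $R\to\infty$ and take $f[e]=\phi_3$.

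The form $m''$ depends on $j$ only through the first derivatives of the endpoints, hence only through $G(\pm1)\in[4,5]$. So the term with $m''$ is bounded in $j$. Next, let $[a(s),b(s)]$ be the support for $V-s\phi_3$. Then $a(s)=-b(-s)$, and $\mathcal C_{-u,u}(\phi_3,\phi_3)=u^6+3(u^3-u)^2$. Therefore
\[
\la e,m'''[e,e,e]\ra=\frac{d^2}{ds^2}\Big|_{s=0}\mathcal C_{a(s),b(s)}(\phi_3,\phi_3)=6b''(0)+\O(1),
\]
uniformly in $j$. Differentiating \eqref{ends} twice and taking residues gives
\[
G(1)b'(0)=2\sqrt3,\qquad G(1)b''(0)=-\tfrac32G'(1)b'(0)^2+\O(1).
\]
As $G'(1)=2j$, we get $b''(0)\to-\infty$ for $j\to\infty$, which proves the claim.

Fix such a $j$. By \eqref{hbounds} and \eqref{Pi}, $\inf Q''\ge R^5-CR^4$. We fix $R$ so large that also $\inf Q''>(1-\ve)\sup(-h'')$.

\emph{Step 3: a global minimizer.} For $\nu$ on $J$ with $y:=\nu(g)$ small, we have $I(\nu)=I_y(\nu)\ge I(\mu)+\Phi(y)$, with equality only for $\nu=\mu^y$. Hence, for some $y_0>0$,
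\begin{align}\label{local}
I(\nu)>I(\mu)\quad\text{for all $\nu\ne\mu$ on $J$ with }|\nu(g)|\le y_0.
\end{align}
By \eqref{quad}, $\mu$ minimizes $I$ on $[-1,1]$, and any other minimizer there has the form $\mu+y\sigma[e]$. The density of $\sigma[e]$ with respect to $\omega$ is odd and nonzero at $\pm1$, so positivity forces $y=0$. By \eqref{local}, compactness and lower semicontinuity, $\mu$ is the unique minimizer on $[-x_0,x_0]$ for some $x_0>1$. Shrink $D$ and $J$ so that $\overline D\subset\{|z|<x_0\}$.

Now add $(x/x_0)^{2l}$ to $G$ and adjust the constant term. This gives new objects $\mu^{(l)}$, $V^{(l)}$ and $Q^{(l)}:=V^{(l)}-h*\mu^{(l)}$, with the same $A$ and $g$. As $l\to\infty$, $V^{(l)}\to V$ in $X$. The corresponding functions $\Phi^{(l)}$ are even, are $\O(y^4)$, and converge to $\Phi$ with all derivatives. So \eqref{local} holds for the new system, with $y_0$ independent of $l$.

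By \eqref{Pi}, $(V^{(l)})''\ge V''-o(1)$ uniformly on $\R$, and $V^{(l)}\to\infty$ outside $[-x_0,x_0]$. The convexity bound therefore persists. Moreover, any global minimizers $\nu^{(l)}$ of the new energies are tight, and their limit points minimize $I$ on $[-x_0,x_0]$. Thus $\nu^{(l)}\to\mu$.

The measure $\nu^{(l)}$ is the equilibrium measure of $V^{(l)}+h*(\nu^{(l)}-\mu^{(l)})$. The second term tends to $0$ in $X$ and uniformly on $\R$, while $\eta^{(l)}\ge c$ off $J$. So the equilibrium measure of this field on $J$, given by Lemma \ref{perturb}, satisfies the variational inequality on all of $\R$ and equals $\nu^{(l)}$. Now \eqref{local} shows that $\nu^{(l)}=\mu^{(l)}$ for large $l$. The pair $(Q^{(l)},h)$ has all the required properties.
\end{proof}

\subsection*{The upper tail}
\begin{proof}[Proof of Theorem \ref{tail}]
Write $t=\frac{a+b}2+\frac{b-a}2\cosh\tau$. Then
\[
\omega^t(\phi_k)=2k^{-1/2}e^{-k\tau},\qquad v_k(t):=\nu_t(\phi_k)=2k^{-1/2}\sinh k\tau.
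\]
For $t\in D$ we have $w(t)=Av(t)$, and so
\begin{align}\label{Bnear}
\log B(t)=\tfrac12\la v(t),\Gamma v(t)\ra.
\end{align}
By \eqref{defB} and \eqref{Bnear}, $\log B$ and its derivative are bounded on $(b,\infty)$. The main step is to show that, uniformly in $t\ge b+N^{-2/3}$,
\begin{align}\label{onepoint}
N\rho_N^1(t)=\frac{(b-a)B(t)e^{-N\eta(t)}}{8\pi(t-a)(t-b)}\big(1+\O(\ve_N(t))\big).
\end{align}
For $t\le b+r$ this follows from Propositions \ref{det} e) and \ref{average}, since $\M[e^{\la v(t),\xi\ra}]=B(t)$ by \eqref{gauss}.

Let $t\ge b+r$. Decrease $\varrho$ and $J$, so that the closed ellipse of parameter $\varrho^5$ avoids $b+r$ and lies in the strip where $h$ is bounded. By Lemma \ref{trunc}, the other $n=N-1$ particles may be restricted to $J$, with relative error $\O(e^{-cN})$. Form $M$ and $m$ with these $n$ particles, and put $\mathfrak g(t):=\int\log(t-x)\,d\mu(x)$. Up to a factor independent of $t$, the restricted density at $t$ is
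\[
e^{-NV(t)+2n\mathfrak g(t)}\int\exp\Big\{\la\theta,m\ra-\tfrac12h(\delta_t-\mu+M,\delta_t-\mu+M)\Big\}dP_{n,V},
\]
where $\theta_k:=\sigma_k(2\log(t-\cdot)-V)=(\mu-\omega^t)(\phi_k)$ by \eqref{cheb}. Since $\delta_t-\mu+M=\nu_t+(M-\mu+\omega^t)$, the exponent equals
\[
\la\theta,m\ra-\tfrac12h(\nu_t,\nu_t)-\la w(t),m-\theta\ra-\tfrac12\la m-\theta,A(m-\theta)\ra.
\]
The norms $\|\theta\|$ and $\|w(t)\|$ are bounded for $t\ge b+r$. By \eqref{laplace}, the integral is
\[
\det(1+A)^{-1/2}e^{|\theta|^2/2}B(t)\big(1+\O(1/N)\big).
\]
We have $\frac12\sum\omega^t(\phi_k)^2=-2\log(1-e^{-2\tau})$ and $\sum\mu(\phi_k)\omega^t(\phi_k)=2\tau-2\mathfrak g(t)+\mathrm{const}$. Hence
\[
\tfrac12|\theta|^2=2\mathfrak g(t)-\log\big((t-a)(t-b)\big)+\mathrm{const}.
\]
This gives \eqref{onepoint} up to a factor that depends only on $N$. Comparison at $t=b+r$ shows that the factor is $1+\O(1/N)$.

a) By \eqref{onepoint}, the right side is the expected number $E_t$ of particles above $t$, up to the stated error. If $t\ge b+r/2$, Lemma \ref{trunc} shows that, given the position of one particle, another exceeds $t$ with probability $\O(e^{-cN})$. So $P_N(x_{\max}>t)=E_t(1+\O(e^{-cN}))$.

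Let $t<b+r/2$. We may assume that $\eta$ increases strictly on $[b,b+r]$ and is at least $\eta(b+r)$ beyond. Particles above $b+r$ then contribute an exponentially small fraction of $E_t$. On $[t,b+r]^2$, Proposition \ref{average} gives $\rho_N^2(x,y)\le C\rho_N^1(x)\rho_N^1(y)$. By Bonferroni's inequality the remaining relative error is $\O(E_t)=\O(\ve_N(t))$.

b) The claim is trivial when $N^{2/3}(t-b)$ is bounded, so let $\ve_N(t)$ be small. Put $u(x):=B(x)/((x-a)(x-b))$. Uniform convexity of $V$ gives $\eta'(x)\ge c\sqrt{(x-a)(x-b)}$ (see \cite{KSSV}). If $Q''=\O(Q'^2)$, it follows that
\[
|(u/\eta')'|\le C\big(1+(x-b)^{-3/2}\big)u\quad\text{on }(b,\infty).
\]
Integration by parts yields
\[
\int_t^\infty ue^{-N\eta}=\frac{u(t)e^{-N\eta(t)}}{N\eta'(t)}+\O(\ve_N(t))\int_t^\infty ue^{-N\eta},
\]
which is the claim. For $t\le T$ and without the condition on $Q$, integrate by parts on $[t,T+1]$ only. The additional terms are $\O(e^{-N\eta(T+1)})$.

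c) The first assertion follows from \eqref{Bnear} and $\tau^2\sim4(t-b)/(b-a)$. Completing the square in \eqref{defB} gives
\[
-2\log B(t)=\min_m\big\{|m|^2+h(\nu_t+\sigma[m],\nu_t+\sigma[m])\big\}.
\]
The Fourier transform of $\nu_t+\sigma[m]$ is a nonzero entire function. So the minimum is positive if $\hat h\ge0$, and the choice $m=0$ shows that it is negative if $\hat h\le0$.

For $Q=\alpha x^2$ and $\alpha\to\infty$, Theorem \ref{convex} a) applies and the support shrinks to $\{0\}$. Then $A\to0$, $w(t)\to0$ and $\nu_t\to\delta_t-\delta_0$, so that $B(t)\to e^{h(t)-h(0)}$ for each $t>0$. For $h(t)=-e^{-t^2}\cos t$ this limit is not monotone.
\end{proof}

\appendix
\section{Determinantal ensembles with complex weights}\label{app}
Let $D$, $J$ and $X$ belong to a single interval $[a,b]$. Let $U\in X$ have a regular equilibrium measure $\mu_U$ on $J$ with support $[a,b]$. In this appendix $\eta,\ell,\zeta,c^*,\kappa_1$, the vector $v$ and the quantities \eqref{lambda}, \eqref{Kexp} are formed with $U$ and $\mu_U$. Put $\mathcal C_{a,b}(f,g):=\sum_k\sigma_k(f)\sigma_k(g)$, with the $\sigma_k$ of $[a,b]$. In the proofs we normalize $[a,b]=[-1,1]$. The first lemma is standard (cf.\ \cite{KSSV}).

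\begin{lemma}\label{perturb}
For small $f\in X$, the measure $\mu_{U-f}$ is regular with connected support. Its endpoints, and $\mu_{U-f}$ as an element of $X^*$, are analytic in $f$. The derivative of $\mu_{U-sf}(g)$ at $s=0$ is $\mathcal C_{a,b}(f,g)$. The derivative of the upper endpoint is a positive multiple of $\sum\sqrt k\,\sigma_k(f)$.
\end{lemma}
\begin{proof}
Let $\mu_U$ have density $\frac1{2\pi}G(x)\sqrt{1-x^2}$, so that
\[
U'(z)-2\int\frac{d\mu_U(x)}{z-x}=G(z)\sqrt{z^2-1}.
\]
The equations for the endpoints $\tilde a,\tilde b$ of $\mu_{U-f}$ become
\begin{align}\label{ends}
\frac1{2\pi\ii}\oint\Big(G(z)\sqrt{z^2-1}-f'(z)\Big)\Big(\frac{z-\tilde a}{z-\tilde b}\Big)^{\pm1/2}dz=0,
\end{align}
with a contour around $J$ in $D$. At $f=0$ their Jacobian in $(\tilde b,\tilde a)$ is $\operatorname{diag}(G(1),-G(-1))$. So there is an analytic solution, and the derivative of $\tilde b$ is $2G(1)^{-1}\sum\sqrt k\,\sigma_k(f)$. The new density factor is
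\[
\frac1{2\pi\ii}\oint\frac{(U-f)'(z)\,dz}{(z-x)\sqrt{(z-\tilde a)(z-\tilde b)}}.
\]
It is analytic in $f$ and uniformly close to $G$ on $J$. Hence positivity and the strict variational inequality persist. The derivative $\sigma$ of the measure is a variation satisfying $-2\int\log|\cdot-y|\,d\sigma(y)=f+\mathrm{const}$. By \eqref{cheb}, $\sigma=\sum\sigma_k(f)\sigma_k$.
\end{proof}

Let $\mathcal Z(\theta):=\int e^{\la\theta,m\ra}dP_{n,U}$. Let $\E_\theta$ and $K_{n,\theta}$ be the expectation and the correlation kernel of the ensemble of $n$ particles on $J$ with weight $e^{f[\theta]-nU}$. Put $\ve_\theta:=e^{C\|\theta\|}/n$.

\begin{prop}\label{det}
There are $r,\delta_0>0$ such that the following holds for large $n$, uniformly under small perturbations of $U$ in $X$. In c)--e), $\theta$ is complex with $\|\theta\|\le(\log n)^{3/4}$.
\begin{enumerate}[a)]
\item $Z_{n,U}/n!=(2\pi)^nn^{-1/12}\exp\{-n^2(\mu_U(U)+\Sigma(\mu_U))+\O(1)\}$.
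\item $\mathcal Z(\theta)\le C\exp\{\frac12|\theta|^2+C\|\theta\|^3/n\}$ for real $\theta$ with $\|\theta\|\le\delta_0n$.
\item $\mathcal Z(\theta)=e^{\frac12\la\theta,\theta\ra}(1+\O(\ve_\theta))$, and for $g\in X$
\[
\E_\theta\sum_jg(x_j)=n\mu_U(g)+\sigma[\theta](g)+\O(\ve_\theta\|g\|_X).
\]
\item For $-\log n\le t,t'\le rc^*n^{2/3}$,
\[
\frac1{c^*n^{2/3}}K_{n,\theta}\Big(b+\frac t{c^*n^{2/3}},b+\frac{t'}{c^*n^{2/3}}\Big)=K^{[n]}(t,t')+\O\big(\ve_\theta\varpi(t)\varpi(t')\big).
\]
\item For $b+n^{-2/3}\le x\le b+r$,
\[
K_{n,\theta}(x,x)=\frac{(b-a)e^{-n\eta(x)}}{8\pi(x-a)(x-b)}\Big(e^{\la\theta,v(x)\ra}+\O\big(\ve_\theta(x-b)^{-3/2}\big)\Big).
\]
\end{enumerate}
\end{prop}
\begin{proof}
We follow the steepest descent analysis of \cite{DKMVZ}, with a Szeg\H{o} function as in \cite{BWW,Charlier}, and track the dependence on $f:=f[\theta]$. Let $\vs:=\operatorname{diag}(1,-1)$. Let $Y$ be analytic off $J$, at most logarithmically singular at the ends of $J$, with
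\[
Y_+=Y_-\begin{pmatrix}1&e^{f-nU}\\0&1\end{pmatrix}\text{ on }J,\qquad Y(z)=(1+\O(1/z))z^{n\vs}\text{ at }\infty.
\]
For real $\theta$, and with $\mathbf y:=e^{(f-nU)/2}Y\binom10$, one has the standard formulas
\begin{align}\label{Yform}
K_{n,\theta}(x,x')=\frac{\det(\mathbf y(x'),\mathbf y(x))}{2\pi\ii(x-x')},\qquad\E_\theta\sum_j\frac1{z-x_j}=(Y^{-1}Y')_{11}(z).
\end{align}

Put $\mathfrak g(z):=\int\log(z-x)\,d\mu_U(x)$ and continue $\eta$ as $U-2\mathfrak g-\ell$. Pass to $e^{n\ell\vs/2}Ye^{-n(\mathfrak g+\ell/2)\vs}$ and open a fixed lens around $[-1,1]$. The new matrix has the jump $\left(\begin{smallmatrix}0&e^f\\-e^{-f}&0\end{smallmatrix}\right)$ on $(-1,1)$. Its other jumps are triangular, with off-diagonal entry $e^{n\eta-f}$ on the lens and $e^{f-n\eta}$ on the rest of $J$. By regularity, these entries are $\O(e^{C\|\theta\|-cn})$ outside two small fixed discs around $\pm1$.

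With $z=\cosh\tau$, $\operatorname{Re}\tau>0$, let
\begin{gather*}
\gamma:=\Big(\frac{z-1}{z+1}\Big)^{1/4},\qquad\Omega:=\frac1{\sqrt2}\begin{pmatrix}1&\ii\\\ii&1\end{pmatrix},\qquad\mathcal P:=\Omega^{-1}\gamma^{-\vs}\Omega,\\
\mathcal D:=\sum_k\frac{\theta_k}{\sqrt k}e^{-k\tau}=-\int\log(z-x)\,d\sigma[\theta](x),\qquad u:=\frac f2-\mathcal D=\sum_k\frac{\theta_k}{\sqrt k}\sinh k\tau.
\end{gather*}
Since $\mathcal D_++\mathcal D_-=f$ on $(-1,1)$, the outer parametrix is $\mathcal Pe^{-\mathcal D\vs}$. Let $\Psi$ be the Airy model solution. It satisfies
\[
\Psi(s)=s^{-\vs/4}\Omega\big(1+\O(s^{-3/2})\big)e^{-\frac23s^{3/2}\vs},
\]
and its first column is $\sqrt{2\pi}(\Ai,-\ii\Ai')^T$ for $|\arg s|<2\pi/3$. The parametrix at $1$ is
\[
\mathcal Pe^{u\vs}\Omega^{-1}\zeta^{\vs/4}\;n^{\vs/6}\,\Psi(n^{2/3}\zeta)\,e^{(n\eta-f)\vs/2}.
\]
Its prefactor is $\mathcal Pe^{u\vs}\Omega^{-1}\zeta^{\vs/4}=\Omega^{-1}\operatorname{diag}(1,-\ii)\,F\operatorname{diag}(1,\ii)$, where
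\[
F:=\big(\zeta^{1/4}/\gamma\big)^{\vs}\begin{pmatrix}\cosh u&-\zeta^{-1/2}\sinh u\\-\zeta^{1/2}\sinh u&\cosh u\end{pmatrix}.
\]
The matrix $F$ is analytic at $1$ because $u$ is odd in $\tau$. The parametrix at $-1$ is obtained by reflection.

Every occurrence of $f$, $\mathcal D$ or $u$ costs at most a factor $e^{C\|\theta\|}$. So the ratio $\mathcal R$ of the solution and the parametrix has jumps $1+\O(\ve_\theta)$ in $L^2\cap L^\infty$. By the Neumann series, $\mathcal R$ exists, is analytic in $\theta$, and equals $1+\O(\ve_\theta)$ at a positive distance from its contour. All bounds are uniform in $U$ by Lemma \ref{perturb}. After multiplication by $\mathcal Z(\theta)$, the determinantal relations and the second formula in \eqref{Yform} are identities between analytic functions of $\theta$. They therefore extend to complex $\theta$.

c) The matrix $\mathcal P^{-1}\mathcal P'$ is off-diagonal. On a contour around $J$ in $D$, we thus have $(Y^{-1}Y')_{11}=n\mathfrak g'-\mathcal D'+\O(\ve_\theta)$. Integration against $g$ gives the second formula. Taking $g=f$, by linearity, gives $\frac d{ds}\mathcal Z(s\theta)=(s\la\theta,\theta\ra+\O(\ve_\theta))\mathcal Z(s\theta)$ and hence the first.

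b) Apply c) with zero field to $U-sf/n$, $0\le s\le1$. By Lemma \ref{perturb},
\[
\frac d{ds}\log\mathcal Z(s\theta)=n(\mu_{U-sf/n}-\mu_U)(f)+\O(1)=s|\theta|^2+\O(1+\|\theta\|^3/n).
\]

a) For $U_0(x)=2x^2$ on $\R$ one has
\[
Z_{n,U_0}/n!\sim C\,2^{-n^2}e^{-3n^2/4}(2\pi)^nn^{-1/12}
\]
(see \cite[Section 1]{Charlier}), and the restriction to $J$ is negligible. As in \cite{BWW}, interpolate by $U_s=(1-s)U_0+sU$. These fields are regular with support $[-1,1]$. By c),
\[
\frac d{ds}\log Z_{n,U_s}=-n^2\mu_{U_s}(U-U_0)+\O(1),
\]
and $\mu_{U_s}(U-U_0)$ is the derivative of the minimal energy.

d) Put $\mathbf a:=\big(n^{1/6}\Ai(n^{2/3}\zeta),\,n^{-1/6}\Ai'(n^{2/3}\zeta)\big)^T$. Undoing the transformations in \eqref{Yform} gives, for $x,x'$ within a small distance $r$ of $1$,
\[
K_{n,\theta}(x,x')=\frac{\det\big(\tilde F(x)\mathbf a(x),\tilde F(x')\mathbf a(x')\big)}{x-x'}.
\]
Here $\tilde F=\tilde{\mathcal R}F$, where $\tilde{\mathcal R}=1+\O(\ve_\theta)$ is $\mathcal R$ conjugated by a constant matrix, and $\det\tilde F=1$. Write $\tilde F(x')^{-1}\tilde F(x)=1+(x-x')H(x,x')$. Then $H$ is analytic and $\O(e^{C\|\theta\|})$, we have $H(x,x)=F^{-1}F'(x)+\O(\ve_\theta)$, and
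\begin{align}\label{Kform}
K_{n,\theta}(x,x')=\frac{\det(\mathbf a(x),\mathbf a(x'))}{x-x'}+\det\big(H(x,x')\mathbf a(x),\mathbf a(x')\big).
\end{align}
We have $u=\lambda\zeta^{1/2}+\O(\zeta^{3/2})$, and the logarithmic derivative of $\zeta^{1/4}/\gamma$ at $1$ is $c^*\kappa_0$. Hence
\[
F^{-1}F'(1)=c^*\begin{pmatrix}\kappa_0-\frac12\lambda^2&*\\-\lambda&\frac12\lambda^2-\kappa_0\end{pmatrix}.
\]
After rescaling, the second term of \eqref{Kform} becomes
\[
n^{-1/3}\lambda\,\Ai\otimes\Ai+n^{-2/3}(\kappa_0-\tfrac12\lambda^2)(\Ai\otimes\Ai'+\Ai'\otimes\Ai)+\O(\ve_\theta\,\varpi\otimes\varpi).
\]
The first term becomes $K_\Ai(s,s')\frac{s-s'}{t-t'}$, where
\[
s=n^{2/3}\zeta(x)=t+\kappa_1t^2n^{-2/3}+\O(|t|^3n^{-4/3}).
\]
It therefore equals $(1+n^{-2/3}\kappa_1\mathcal V)K_\Ai+\O(n^{-4/3}\varpi\otimes\varpi)$. For $t>0$ we have $s\ge t/2$, so the decay of the Airy function absorbs all powers of $t$. Since $\partial K_\Ai=-\Ai\otimes\Ai$, this proves d).

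e) Let $s\ge c$ and $\mathbf a_0:=(\zeta^{-1/4},-\zeta^{1/4})^T$. Up to factors $1+\O(s^{-3/2})$ in each entry,
\[
\mathbf a=\frac{e^{-n\eta/2}}{2\sqrt\pi}\,\mathbf a_0,\qquad n^{2/3}\zeta'K_\Ai(s,s)=\frac{e^{-n\eta}\zeta'}{8\pi\zeta}=\frac{e^{-n\eta}}{4\pi}\det(\mathbf a_0',\mathbf a_0).
\]
On the diagonal, \eqref{Kform} is thus $\frac1{4\pi}e^{-n\eta}\det((F\mathbf a_0)',F\mathbf a_0)$ up to the stated error. Finally $F\mathbf a_0=e^u(\gamma^{-1},-\gamma)^T$. So the determinant equals $2e^{2u}\gamma'/\gamma=e^{2u}/(x^2-1)$, and $2u=\la\theta,v(x)\ra$.
\end{proof}

\end{document}
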